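# Sharp Sparsification Bounds for Cellular Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cellular cosheaf whose codimension-one chains have dimension $n$ is known to admit a spectral sparsifier with $O(n/\epsilon^2)$ top cells. We refine this bound using a local invariant of the cosheaf, and show that the refinement is optimal in all of its parameters. For an $O(k)$-bundle on a simplicial complex with $N$ cells of codimension one, it reads $O(N/\epsilon^2+N\sqrt k/\epsilon)$ in place of $O(Nk/\epsilon^2)$. On graphs, if the maps on the retained edges may be chosen anew, we remove the dependence on the rank altogether.

## 1 Introduction

Every weighted graph on $N$ vertices is spectrally approximated, to within a factor $1\pm\epsilon$, by a graph with $O(N/\epsilon^2)$ edges [BSS12]. The cost of a Laplacian computation is thus governed by the vertex set, however dense the graph.

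In their outline of a spectral theory of cellular sheaves, Hansen and Ghrist [HG19, §6.1] lifted sparsification to cosheaves. If $X$ has dimension $d$ and $n=\dim C_{d-1}(X;\mathcal F)$, their theorem retains $O(\epsilon^{-2}n\log n)$ of the $d$-cells. As they observe, a general theorem on sums of matrices [CHS16] gives $O(n/\epsilon^2)$. In terms of $n$ alone this is the best possible.

However, $n$ counts coordinates, while a sparsifier is made of cells. A bundle of rank $k$ on a graph has $n=Nk$, so these bounds become vacuous once $k$ is comparable to $\epsilon^2N$. One would like to know how much of this dependence on the stalks is real.

We attach to every cosheaf a *width* $\Phi\le n$, computed from the stars of the $(d-1)$-cells. If two such cells lie in at most $t$ common $d$-cells, our main result (Theorem 4.3) gives a sparsifier with

$$O\!\left(\frac{\Phi}{\epsilon^2}+\min\Big\{\frac{\sqrt{t\Phi n}}{\epsilon},\ \frac n{\epsilon^2}\Big\}\right)$$

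cells of dimension $d$. This never exceeds $O(n/\epsilon^2)$. In every dimension $d\ge2$ it is optimal, even if the sparsifier may carry an arbitrary cosheaf (Theorem 5.2).

On graphs, the answer depends on whether the retained maps are only rescaled or may be replaced, as the formulation in [HG19] permits. For $O(k)$-bundles on simple graphs the results are as follows, with every bound truncated at $N^2$.

| Retained maps | Previous bound | This paper | Lower bound |
|---|---|---|---|
| rescaled | $Nk/\epsilon^2$ | $N/\epsilon^2+N\sqrt k/\epsilon$ | $N/\epsilon^2+N\sqrt k/\epsilon$ |
| arbitrary | $Nk/\epsilon^2$ | $N/\epsilon^4$, and also $\epsilon^{-2}N\log^8N\log(Nk)$ | $N/\epsilon^2$ |

The second row is sharp for fixed $\epsilon$. In general it is sharp up to logarithmic factors, which we have not been able to remove.

Definitions and earlier work are collected in §2. In §3 we bound the effective resistance of a typical cell, and in §4 we deduce the main theorem. Section 5 contains the lower bounds, §6 treats graphs, and §7 lists what remains open.

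## 2 Preliminaries

### 2.1 Cosheaves and Sparsifiers

Throughout, $X$ is a finite regular cell complex of dimension $d\ge1$, and $\mathcal F$ is a cellular cosheaf of finite-dimensional real inner product spaces. Taking adjoints translates everything to sheaves. The letter $\sigma$ denotes a $d$-cell and $\tau$ a $(d-1)$-cell, which we call a *facet*. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. All implied constants are absolute.

Let $n=\dim C_{d-1}(X;\mathcal F)$. Let $\partial_\sigma$ be the restriction of the boundary map to $\mathcal F(\sigma)$, with components $\partial_{\tau\sigma}:\mathcal F(\sigma)\to\mathcal F(\tau)$. For nonnegative weights $w$ on the $d$-cells, put

$$L(w)=\sum_\sigma w_\sigma\,\partial_\sigma\partial_\sigma^* .$$

The up-Laplacian of $\mathcal F$ in degree $d-1$ is $L=L(\mathbf 1)$.

**Definition 2.1.** An *$\epsilon$-sparsifier* of $\mathcal F$ is a cosheaf on a subcomplex with the same $(d-1)$-skeleton and the same stalks over facets, whose up-Laplacian $L'$ satisfies $(1-\epsilon)L\preceq L'\preceq(1+\epsilon)L$. Its *size* is its number of $d$-cells. It is an *$\epsilon$-reweighting* if it arises by multiplying the maps out of each $\sigma$ by some $\sqrt{w_\sigma}$ and deleting the cells of weight zero. In that case $L'=L(w)$.

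For $M\succeq0$ and $y\in\operatorname{im}M$, the pseudoinverse satisfies

$$\langle y,M^\dagger y\rangle=\max_x\big(2\langle x,y\rangle-\langle x,Mx\rangle\big).\tag{2.1}$$

### 2.2 Width and Multiplicity

Let $D_\tau(w)=\sum_\sigma w_\sigma\partial_{\tau\sigma}\partial_{\tau\sigma}^*$ be the diagonal block of $L(w)$ at $\tau$. The largest share of the energy at $\tau$ that $\sigma$ can carry is

$$p_{\tau\sigma}(w)=w_\sigma\|\partial_{\tau\sigma}^*D_\tau(w)^\dagger\partial_{\tau\sigma}\|=\sup_x\frac{w_\sigma\|\partial_{\tau\sigma}^*x\|^2}{\langle x,D_\tau(w)x\rangle}.\tag{2.2}$$

The supremum is over those $x$ with positive denominator, and is zero if there are none.

**Definition 2.2.** The *width* of $\mathcal F$ is $\Phi=\sum_\tau\phi(\tau)$, where $\phi(\tau)=\sup_{w\ge0}\sum_\sigma p_{\tau\sigma}(w)$. The *multiplicity* of $X$ is the least $t\ge1$ such that any two distinct facets are common faces of at most $t$ cells of dimension $d$.

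Simplicial complexes, and simple graphs in particular, have $t=1$.

**Proposition 2.3.** *We have $\phi(\tau)\le\dim\mathcal F(\tau)$, and so $\Phi\le n$. If there are scalars with $\alpha_{\tau\sigma}^2I\preceq\partial_{\tau\sigma}\partial_{\tau\sigma}^*\preceq\kappa^2\alpha_{\tau\sigma}^2I$ for all $\sigma$, then $\phi(\tau)\le\kappa^2$.*

*Proof.* Bounding each norm by a trace gives $\sum_\sigma p_{\tau\sigma}\le\operatorname{rank}D_\tau$. For the second claim, (2.2) gives $p_{\tau\sigma}\le\kappa^2w_\sigma\alpha_{\tau\sigma}^2/\sum_{\sigma'}w_{\sigma'}\alpha_{\tau\sigma'}^2$. ∎

Call $\mathcal F$ *conformal* if this holds with $\kappa=1$ at every facet. Its width is then at most the number of facets with nonzero stalk. The $O(k)$-bundles of [HG19, §3.5], whose maps are scalar multiples of orthogonal maps, are conformal.

### 2.3 Comparison with Earlier Work

Sampling by effective resistance is due to Spielman and Srivastava [SS11]. It was extended to bundles in [CZ12], to simplicial complexes in [OPW17], and to cosheaves in [HG19]. To our knowledge, the best previous bound for bundles is $10Nk/\epsilon^2$, which Kyng et al. [KLP+16] derive from [CHS16].

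Two recent results improve on $n/\epsilon^2$ for special sums of matrices. Basu, Kothari, Liu and Meka [BKLM25] sparsify a sum of $m$ matrices to $O(\epsilon^{-2}N^*\log n\log m)$ terms, where $N^*$ is a connectivity threshold of the family. Kathuria [Kat26] proves a signing theorem whose error grows as the square root of the logarithm of the rank. Neither gives the bounds above, in which the rank enters a term of order $1/\epsilon$ without logarithms, or does not enter at all.

Our proof of Theorem 4.3 follows the partial coloring approach to sparsification of Reis and Rothvoss [RR20]. It uses the recent small-ball theorem of Akbas and Sra [AS26a]. The results of §6 are independent of that theorem.

## 3 Effective Resistance

The *effective resistance* of a cell is the operator $R_\sigma(w)=w_\sigma\partial_\sigma^*L(w)^\dagger\partial_\sigma$ on $\mathcal F(\sigma)$. Earlier bounds control it through its trace. We show that it is typically the sum of an operator of small norm and an operator of small trace. Assume $\Phi>0$, since otherwise $L=0$.

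The first step lowers a few weights so that no cell is prominent at its facets. It adapts the reweighting lemma of Cohen et al. [CLM+15]. Write $p_\sigma=\sum_\tau p_{\tau\sigma}$, so that $\sum_\sigma p_\sigma(w)\le\Phi$ for every $w$.

**Lemma 3.1.** *Given $w$ and $\theta>0$, there is $v$ with $0\le v\le w$ such that $p_\sigma(v)\le\theta$ for all $\sigma$, and $v_\sigma=w_\sigma$ for all but at most $2\Phi/\theta$ cells.*

*Proof.* Start from $w$ and visit the $d$-cells cyclically forever. On reaching $\sigma$, halve its weight if $p_\sigma>\theta$. By (2.2), this at most halves $p_\sigma$, and it cannot decrease $p_{\sigma'}$ for $\sigma'\neq\sigma$. A cell that has once been altered therefore has $p_\sigma>\theta/2$ at all later times. Hence at most $2\Phi/\theta$ cells are ever altered.

The weights decrease to a limit $v$. If $v_\sigma=0$, then $p_\sigma(v)=0$. Otherwise $\sigma$ is altered finitely often, so $p_\sigma\le\theta$ at all late visits. The supremum in (2.2) is lower semicontinuous in the weights, so $p_\sigma(v)\le\theta$. ∎

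For real $m>0$, define $\delta(m)>0$ by

$$\delta(m)^2=\frac{8\Phi}m+\min\Big\{\frac nm,\ \frac{32\,t\Phi n}{m^2}\Big\}.$$

**Proposition 3.2.** *Suppose $w$ is supported on exactly $m$ cells and $\delta=\delta(m)\le1$. Then at least $m/4$ of these cells satisfy $\|R_\sigma(w)\|\le4\delta^2$ and $\|R_\sigma(w)\|_F\le8\delta$.*

*Proof.* Put $\theta=8\Phi/m$ and $\eta=\min\{n,4t\theta n\}/m$, so that $\delta^2=\theta+\eta$. Take $v$ from Lemma 3.1, and let $D=\bigoplus_\tau D_\tau(v)$. Working on $\operatorname{im}D$, set

$$b_\sigma=\sqrt{v_\sigma}\,D^{\dagger/2}\partial_\sigma,\qquad\mathcal L=\sum_\sigma b_\sigma b_\sigma^*.$$

The diagonal blocks of $\mathcal L$ are identities. The components $b_{\tau\sigma}$ of $b_\sigma$ satisfy

$$\|b_\sigma\|^2\le\sum_\tau\|b_{\tau\sigma}\|^2=p_\sigma(v)\le\theta,\qquad\sum_\sigma\|b_\sigma\|_F^2=\operatorname{tr}\mathcal L\le n.$$

Each off-diagonal block of $\mathcal L$ is a sum of at most $t$ nonzero terms. By the Cauchy–Schwarz inequality,

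$$\|\mathcal L-I\|_F^2\le t\sum_\sigma\sum_{\tau\ne\tau'}\|b_{\tau\sigma}\|_F^2\,\|b_{\tau'\sigma}\|^2\le t\theta n.$$

The spectral projection $\Pi$ of $\mathcal L$ for the interval $(0,\frac12)$ therefore has rank at most $\min\{n,4t\theta n\}=m\eta$.

Let $Q_\sigma=b_\sigma^*\Pi\mathcal L^\dagger b_\sigma\succeq0$. Then $\sum_\sigma\operatorname{tr}Q_\sigma=\operatorname{rank}\Pi\le m\eta$. If $v_\sigma=w_\sigma>0$, then (2.1) and $L(v)\preceq L(w)$ give

$$R_\sigma(w)\preceq R_\sigma(v)=b_\sigma^*\mathcal L^\dagger b_\sigma\preceq2b_\sigma^*b_\sigma+Q_\sigma .$$

Discard the cells with $v_\sigma\neq w_\sigma$, those with $\operatorname{tr}Q_\sigma>4\eta$, and those with $\|b_\sigma\|_F^2>4n/m$. Each class has at most $m/4$ members. Every remaining cell satisfies

$$\|R_\sigma(w)\|\le2\theta+4\eta,\qquad\|R_\sigma(w)\|_F\le4\sqrt{\theta n/m}+4\eta .$$

Since $\theta\le1$, we have $\theta n/m\le\eta$. As $\eta\le\delta^2\le\delta$, the claim follows. ∎

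Counting small eigenvalues through a Frobenius norm is also the mechanism behind rank bounds for design matrices [BDWY11, DGOS16]. There the rows may be scaled freely. Here most weights must be left alone, which is the purpose of Lemma 3.1.

## 4 Sparsification

### 4.1 Partial Colorings

**Theorem 4.1** (Akbas and Sra [AS26a, Theorem 1.4]). *Let $B_1,\dots,B_q$ be real symmetric $h\times h$ matrices with $\sum_iB_i^2\preceq I$, and let $g_i$ be independent standard Gaussians. Then $\mathbb P(\|\sum_ig_iB_i\|<4)\ge e^{-3h}$.*

We need the following consequence, for which we claim no novelty. Estimates involving the trace of the variance also appear in [AS26b], and the final pigeonhole argument is that of Giannopoulos [Gia97].

**Lemma 4.2.** *Let $B_1,\dots,B_q$ be real symmetric matrices with $\sum_iB_i^2\preceq s^2I$ and $\|B_i\|_F\le s$. Then some $x\in\{-1,0,1\}^q$ has at least $q/100$ entries equal to $-1$ and satisfies $\|\sum_ix_iB_i\|\le64s$.*

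*Proof.* We first show that any symmetric $h\times h$ Gaussian series $Z$ with $V=\mathbb EZ^2\preceq I$ satisfies

$$\mathbb P(\|Z\|<4)\ge e^{-12\operatorname{tr}V}.\tag{4.1}$$

Restricting to $\operatorname{im}V$, we may take $V$ diagonal with entries $v_a\in(0,1]$. Fix an integer $r$. For each $a$, divide $\{1,\dots,r\}$ into at most $2rv_a+1$ intervals of length at most $1/v_a$. Write $J_a(j)$ for the interval containing $j$.

Let $\mathcal H$ have an orthonormal basis $e_{a,i,J}$, where $1\le i\le r$ and $J$ ranges over the intervals for $a$. Thus $\dim\mathcal H\le2r^2\operatorname{tr}V+rh$. Define isometries $S_{ij}:\mathbb R^h\to\mathcal H$ by $e_a\mapsto e_{a,i,J_a(j)}$. With independent copies $Z_{ij}$ of $Z$, set

$$Y=\sum_{i,j=1}^rS_{ij}Z_{ij}S_{ji}^* .$$

Since $S_{ij}^*S_{i'j'}=0$ for $i\neq i'$, we have $Z_{ij}=S_{ij}^*YS_{ji}$. Moreover $\mathbb EYY^*=\mathbb EY^*Y=\sum_{i,j}S_{ij}VS_{ij}^*$ is diagonal, with entries $|J|v_a\le1$. Theorem 4.1, applied to $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, gives

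$$\mathbb P(\|Z\|<4)^{r^2}\ge\mathbb P(\|Y\|<4)\ge e^{-12r^2\operatorname{tr}V-6rh}.$$

Taking roots and letting $r\to\infty$ proves (4.1).

Apply (4.1) to the matrices $B_i/(16s)$. The symmetric convex set $K=\{y:\|\sum_iy_iB_i\|\le64s\}$ then has Gaussian measure $\gamma(K)\ge e^{-q/20}$. By symmetry, $\gamma(K+z)\ge e^{-q/2}\gamma(K)$ for each $z\in\{\pm1\}^q$. Hence $\sum_z\gamma(K+z)>e^{q/10}$, and some point lies in more than $e^{q/10}$ of these translates.

A Hamming ball of radius $q/50$ has at most $e^{q/10}$ points. So two of the corresponding sign vectors $z,z'$ differ in more than $q/50$ places. Both of $\pm(z-z')/2$ lie in $K$, and one of them has enough negative entries. ∎

### 4.2 The Main Theorem

**Theorem 4.3.** *Let $X$ be a regular cell complex of dimension $d$ and multiplicity $t$. Let $\mathcal F$ be a cosheaf on $X$ of width $\Phi$, with $\dim C_{d-1}(X;\mathcal F)=n$. For every $0<\epsilon<1$, $\mathcal F$ has an $\epsilon$-reweighting of size*

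$$O\!\left(\frac{\Phi}{\epsilon^2}+\min\Big\{\frac{\sqrt{t\Phi n}}{\epsilon},\ \frac n{\epsilon^2}\Big\}\right).$$

*Proof.* Let $M$ be the displayed quantity times a constant large enough that $\delta(M)\le10^{-6}\epsilon$. Suppose that $w$ is supported on $m>M$ cells, and write $\delta=\delta(m)$. The operators

$$A_\sigma=w_\sigma L(w)^{\dagger/2}\partial_\sigma\partial_\sigma^*L(w)^{\dagger/2}$$

are positive semidefinite and sum to a projection. Each has the same nonzero eigenvalues as $R_\sigma(w)$. Over the cells supplied by Proposition 3.2, we therefore have $\sum A_\sigma^2\preceq4\delta^2I$ and $\|A_\sigma\|_F\le8\delta$.

Apply Lemma 4.2 to these cells with $s=8\delta$. Extend $x$ by zero and put $w'_\sigma=(1+x_\sigma)w_\sigma$. The support loses at least $m/400$ cells, and

$$(1-512\delta)L(w)\preceq L(w')\preceq(1+512\delta)L(w).$$

Starting from $w=\mathbf 1$, repeat this step until at most $M$ cells remain. The function $m\,\delta(m)^2$ is nonincreasing, so $\delta(m)\le\delta(M)\sqrt{M/m}$ for $m\ge M$. The errors thus sum to at most

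$$512\,\delta(M)\sum_{i\ge0}(399/400)^{i/2}\le512\cdot800\,\delta(M)\le\epsilon/2 .$$

The accumulated factors lie between $1-\epsilon/2$ and $e^{\epsilon/2}\le1+\epsilon$. ∎

**Corollary 4.4.** *A conformal cosheaf on a simplicial complex with $N$ facets, whose stalks over facets have dimension at most $k$, has an $\epsilon$-reweighting of size $O(N/\epsilon^2+N\sqrt k/\epsilon)$.*

In particular, when $\epsilon\le k^{-1/2}$, a bundle of rank $k$ obeys the same bound as a graph.

## 5 Lower Bounds

In this section $0<\epsilon\le\frac13$ and $r=\lfloor1/(8\epsilon^2)\rfloor$, so that $r\ge1/(16\epsilon^2)$. Every example reduces to the following standard estimate.

**Lemma 5.1.** *Let $M$ be the Laplacian of $K_{\rho,\rho}$, where $\rho\le r$. If $(1-\epsilon)M\preceq M'\preceq(1+\epsilon)M$, then $M'_{uv}\neq0$ for at least $\rho^2/2$ edges $uv$.*

*Proof.* Since $\|M\|=2\rho$, we have $\|M'-M\|_F^2\le2\rho(2\epsilon\rho)^2\le\rho^2$. Each edge with $M'_{uv}=0$ contributes $2$ to the left side. ∎

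Consider the constant cosheaf $\mathbb R^k$ on $K_{\rho,\rho}$, and test a sparsifier on chains valued in the first coordinate axis. The lemma shows that *every* $\epsilon$-sparsifier retains at least $\rho^2/2$ edges, or $\rho/4$ per vertex. We call this the *constant example*.

### 5.1 Higher Dimensions

**Theorem 5.2.** *Let $d\ge2$ and $k,t\ge1$. For arbitrarily large $N$, there is a conformal cosheaf on a complex of dimension $d$ and multiplicity at most $t$, with stalk $\mathbb R^k$ over $N$ facets and zero over the other facets, all of whose $\epsilon$-sparsifiers have size*

$$\Omega\!\left(\frac N{\epsilon^2}+N\min\Big\{\frac{\sqrt{tk}}\epsilon,\ \frac k{\epsilon^2}\Big\}\right).$$

*If $t=1$ and $d\ge3$, the complex may be taken simplicial.*

Here $\Phi\le N$ and $n=Nk$, so this matches Theorem 4.3.

*Proof.* Any example can be enlarged by taking disjoint copies. Its dimension can be raised by taking a cone, moving each stalk to the cone over its cell and putting zero stalks elsewhere. It therefore suffices to attain each of the two terms separately. The constant example attains the first.

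For the second, let $\Gamma$ be a loopless multigraph with $kr$ edges, at most $t$ between any two vertices, on $s=\lceil\sqrt{2kr/t}\rceil+1$ vertices. Give each edge $f$ a color $c(f)\in\{1,\dots,k\}$, using each color $r$ times. The product $X=\Gamma\times\Gamma$ has multiplicity at most $t$ and has $N=2skr$ facets.

Put $\mathbb R^k$ over its edges and squares, and zero over its vertices, so that the composition law imposes no condition. Let $J_a$ negate coordinate $a$, and let $P_{ab}$ exchange coordinates $a$ and $b$. For edges $f=qq'$ and $g=pp'$ of colors $a$ and $b$, choose orthogonal extension maps so that

$$\partial_{f\times g}^*x=(x_{f\times p}-J_bx_{f\times p'})-P_{ab}(x_{q\times g}-J_ax_{q'\times g}).$$

Fix colors $a$ and $b$. For $f$ of color $a$, let $\xi_f$ be the chain equal to $e_b$ on every facet $f\times p$ and zero elsewhere. For $g$ of color $b$, let $\xi_g'$ equal $e_a$ on every facet $q\times g$ and zero elsewhere. If $x=\sum\alpha_f\xi_f+\sum\beta_g\xi'_g$, then $\partial^*_{f\times g}x=2(\alpha_f-\beta_g)e_b$ on the squares with colors $(a,b)$. It vanishes on every other square.

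On the span of these chains, the form of $L$ is thus four times that of $K_{r,r}$. The only square meeting the supports of both $\xi_f$ and $\xi'_g$ is $f\times g$. So a sparsifier omitting this square has $\langle\xi_f,L'\xi'_g\rangle=0$, whatever its maps. By Lemma 5.1 it retains $r^2/2$ squares for each pair of colors. The total is at least

$$\frac{k^2r^2}2=N\,\frac{kr}{4s}=\Omega\big(N\min\{\sqrt{tkr},\,kr\}\big).$$

Finally, the join $\Gamma*\Gamma$ has dimension three and the same incidences between facets and top cells as the product. It is simplicial when $t=1$. ∎

### 5.2 Graphs

**Theorem 5.3.** *Let $N\ge2$ and $k\ge1$. Among $O(k)$-bundles on simple graphs with $N$ vertices, the worst-case size of a smallest $\epsilon$-reweighting is*

$$\Theta\!\left(\min\Big\{N^2,\ \frac N{\epsilon^2}+\frac{N\sqrt k}\epsilon\Big\}\right).$$

*Proof.* The upper bound is Corollary 4.4. Disjoint copies of the constant example with $\rho=\min\{r,\lfloor N/2\rfloor\}$ require $\Omega(N\min\{N,\epsilon^{-2}\})$ edges. This suffices if $k<2r$.

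Otherwise put $s=\min\{\lfloor N/2\rfloor,\lfloor\sqrt{kr/2}\rfloor\}$ and $\rho=\min\{r,s\}$. Let $\Gamma$ consist of $\lfloor s^2/\rho^2\rfloor$ disjoint copies of $K_{\rho,\rho}$. It has between $s^2/2$ and $s^2$ edges. It has at most $2s^2/\rho\le k$ vertices, which we identify with coordinates of $\mathbb R^k$.

Assign to each edge $ab$ of $\Gamma$ its own edge of $K_{s,s}$, and give that edge the transport $P_{ab}$. Give the remaining edges the identity. On the chain with constant value $z$, the edge assigned to $ab$ has energy $2(z_a-z_b)^2$, and the remaining edges have energy zero.

A reweighting of this bundle therefore induces a reweighting of $\Gamma$. By Lemma 5.1 it retains at least $s^2/4$ edges. Taking $\lfloor N/2s\rfloor$ disjoint copies gives $Ns/16=\Omega(N\min\{N,\sqrt k/\epsilon\})$ edges. ∎

## 6 Discrete Vector Bundles on Graphs

Theorem 5.2 excludes $d=1$, and its conclusion is false there. The Laplacians of cosheaves on a graph $H$ with given vertex stalks are exactly the sums $\sum_{e\in H}M_e$, where $M_e\succeq0$ is supported on $\mathcal F(u)\oplus\mathcal F(v)$ for $e=uv$. To realize such a sum, take $\partial_e=M_e^{1/2}$. These are matrices of block factor width two [BCPT05, ZSP19]. We now use the whole of this cone.

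### 6.1 A Bound Independent of the Rank

Let $\mathcal F$ be a conformal cosheaf on a graph $G$, with $\partial_{ve}\partial_{ve}^*=\alpha_{ve}^2I$ and $\alpha_{ve}\ge0$. Multiple edges are allowed, and isolated vertices may be discarded. The *shadow* of $\mathcal F$ is the cosheaf with one-dimensional stalks and energy

$$E_0(f)=\sum_{e=uv}(\alpha_{ue}f_u-\alpha_{ve}f_v)^2 .$$

For a bundle this is an ordinary weighted graph, up to scaling the vertices.

**Theorem 6.1.** *Let $0<\epsilon<1$. Suppose that a subgraph $H$ has an edge at every vertex and supports an $(\epsilon^2/5)$-reweighting of the shadow. Then $\mathcal F$ has an $\epsilon$-sparsifier on $H$.*

*Consequently, every conformal cosheaf on a graph with $N$ vertices has an $\epsilon$-sparsifier with $O(N/\epsilon^4)$ edges, whatever the dimensions of its stalks.*

*Proof.* A sum of rank-one positive semidefinite $N\times N$ matrices has an $\eta$-reweighting with $O(N/\eta^2)$ terms [BSS12]. So the second assertion follows from the first, after adding at most $N$ edges.

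Suppose that the first assertion fails. The closed cone of Laplacians on $H$ is then disjoint from the compact convex set $\{M:(1-\epsilon)L\preceq M\preceq(1+\epsilon)L\}$. Separating them gives a symmetric $Z$ whose compression to $\mathcal F(u)\oplus\mathcal F(v)$ is positive semidefinite for every $uv\in H$, and such that

$$\operatorname{tr}(LZ)+\epsilon\|L^{1/2}ZL^{1/2}\|_1<0 .$$

For $\mu>0$ let $L_\mu=L+\mu I$ and

$$P=L_\mu^{-1/2}\big(|L_\mu^{1/2}ZL_\mu^{1/2}|+\mu I\big)L_\mu^{-1/2}.$$

Then $P\succ0$ and $-P\preceq Z\preceq P$. Also $\operatorname{tr}(LP)\le\operatorname{tr}(L_\mu P)$, which tends to $\|L^{1/2}ZL^{1/2}\|_1$ as $\mu\to0$. For small $\mu$, the matrix $Y=Z+\epsilon P$ therefore has $\operatorname{tr}(LY)<0$. We will show that $\operatorname{tr}(LY)\ge0$.

Let $J=P^{-1/2}YP^{-1/2}$, so that $\|J\|\le2$. On symmetric matrices define the bilinear form $Q(\xi,\xi')=\operatorname{tr}(J\xi J\xi')$, and write $Q(\xi)=Q(\xi,\xi)$. Then $|Q(\xi)|\le4\|\xi\|_F^2$.

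Each diagonal block $Y_{vv}$ is positive definite, because $H$ has an edge at $v$. Let $T_v$ be the restriction of $P^{1/2}$ to $\mathcal F(v)$, and put

$$\xi_v=T_vY_{vv}^{-1/2}T_v^*,\qquad\xi_e=\alpha_{ue}\xi_u-\alpha_{ve}\xi_v\quad(e=uv).$$

Since $T_u^*JT_v=Y_{uv}$, we have

$$Q(\xi_u,\xi_v)=\|Y_{uu}^{-1/4}Y_{uv}Y_{vv}^{-1/4}\|_F^2,\qquad Q(\xi_v)=\operatorname{tr}Y_{vv}=:a_v .$$

*Edges of $G$.* Hölder's inequality for Schatten norms, with exponents $4,2,4$, gives

$$2\|Y_{uv}\|_1\le2(a_ua_v)^{1/4}Q(\xi_u,\xi_v)^{1/2}\le\sqrt{a_ua_v}+Q(\xi_u,\xi_v).$$

Write $\alpha=\alpha_{ue}$ and $\beta=\alpha_{ve}$. The off-diagonal block of $\partial_e\partial_e^*$ has norm at most $\alpha\beta$, and $2\alpha\beta\sqrt{a_ua_v}\le\alpha^2a_u+\beta^2a_v$. Hence

$$\operatorname{tr}(\partial_e\partial_e^*Y)\ge\alpha^2a_u+\beta^2a_v-2\alpha\beta\|Y_{uv}\|_1\ge\tfrac12Q(\xi_e).\tag{6.1}$$

*Edges of $H$.* If $e=uv\in H$, then $\langle x,Yx\rangle\ge\epsilon\langle x,Px\rangle$ on $\mathcal F(u)\oplus\mathcal F(v)$. The compression of $J$ to $\operatorname{im}T_u+\operatorname{im}T_v$ is therefore at least $\epsilon I$. This subspace contains the range of $\xi_e$, so

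$$Q(\xi_e)\ge\epsilon^2\|\xi_e\|_F^2 .\tag{6.2}$$

*Comparison.* Let $w$ be the reweighting of the shadow, with energy $E_0^w$, and let $\eta=\epsilon^2/5$. Then $|E_0-E_0^w|\le\frac{\eta}{1-\eta}E_0^w\le\frac{\epsilon^2}4E_0^w$. Diagonalize $Q$ in an orthonormal basis of the symmetric matrices. Its eigenvalues lie in $[-4,4]$. Applying the last inequality to each coordinate of the function $v\mapsto\xi_v$ gives

$$\sum_{e\in G}Q(\xi_e)\ge\sum_{e\in H}w_e\big(Q(\xi_e)-\epsilon^2\|\xi_e\|_F^2\big).$$

The right side is nonnegative by (6.2). Summing (6.1) now gives $\operatorname{tr}(LY)\ge0$, a contradiction. ∎

The subgraph $H$ depends only on the shadow. A single sparse subgraph thus serves all bundles, of all ranks, over a given weighted graph.

### 6.2 The Dependence on $\epsilon$

The optimal power of $\epsilon$ can be recovered at the cost of logarithms. After rescaling its vertex stalks, an $O(k)$-bundle has energy

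$$E(x)=\sum_e\|b_ex\|^2,\qquad b_ex=\sqrt{w_e}\,(x_u-U_ex_v),$$

with each $U_e$ orthogonal. We first treat expanders, where we sample edges and then repair the lowest eigenspaces. By the *gap* of a weighted graph we mean the second smallest eigenvalue of its normalized Laplacian.

**Lemma 6.2.** *Let $G$ be a loopless multigraph with $m$ edges, at most $N$ vertices and weights in $[1,2]$. Suppose that its weighted degrees satisfy $d_v\ge\Delta>0$ and that its gap is at least $\lambda\in(0,1]$. For $0<\epsilon<1$, put $\ell=\log(8/\epsilon\lambda)$. Then every $O(k)$-bundle on $G$ has an $\epsilon$-sparsifier of size*

$$O\!\left(\frac{m\,\ell^2\log(Nk\ell)}{\epsilon^2\lambda^2\Delta}\right).$$

*Proof.* Let $\mathrm{vol}=\sum_vd_v$ and $s_0^2=\lambda\Delta/8$. Give chains the norm $|x|^2=\sum_vd_v\|x_v\|^2/\mathrm{vol}$. Let $K$ be the span of the eigenvectors of $E$, relative to this norm, with eigenvalue at most $s_0^2$. Write $x=z+y$ with $z\in K$ and $y\perp K$. Then

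$$E(x)=\langle z,Sz\rangle+E(y),\qquad0\preceq S\preceq s_0^2I,\qquad E(y)\ge s_0^2|y|^2 .$$

*Step 1: a single vertex determines $z$ approximately.* The scalar function $v\mapsto\|x_v\|$ has energy at most $E(x)$. By the gap assumption, its values differ by at most $\sqrt{2E(x)/\lambda\Delta}=\sqrt{E(x)}/2s_0$. The number $|x|$ lies between its extreme values. Hence

$$\tfrac12|z|\le\|z_v\|\le\tfrac32|z|,\qquad\|y_v\|\le\tfrac32\sqrt{E(y)}/s_0 .\tag{6.3}$$

The evaluation map $\Psi_v:K\to\mathbb R^k$ is thus injective, and $\Psi_v^\dagger x_v=z+\zeta_v$, where $\zeta_v=\Psi_v^\dagger y_v$. We claim that

$$\sum_v|\zeta_v|^2\le\frac{144\,E(y)}{\lambda^2\Delta}.\tag{6.4}$$

Let $g_v=\Psi_v^*y_v$ and $B_e=b_e|_K$. Orthogonality of $y$ and $K$ gives $\sum_vd_vg_v=0$. Orient the edges at $u$ away from $u$, and expand

$$g_v=(\Psi_u-B_e/\sqrt{w_e})^*(y_u-b_ey/\sqrt{w_e}).$$

Summing over these edges and using the eigenvalue equation $(Lz)_u=(d_u/\mathrm{vol})\Psi_uSz$, we obtain

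$$\sum_{e=uv}w_e(g_u-g_v)=\Psi_u^*(Ly)_u+\frac{d_u}{\mathrm{vol}}Sg_u-\sum_{e\ni u}B_e^*b_ey .$$

Measure both sides in the norm $(\sum_u|h_u|^2/d_u)^{1/2}$, and put $\Lambda^2=\sum_ud_u|g_u|^2$. The left side is at least $\lambda\Lambda$. The three terms on the right are at most $\frac32\sqrt{2E(y)}$, $\lambda\Lambda/8$ and $\frac12\sqrt{E(y)}$, respectively. The last bound uses $\sum_eB_e^*B_e=S\preceq s_0^2I$. So $\Lambda\le3\sqrt{E(y)}/\lambda$. Since $\zeta_v=(\Psi_v^*\Psi_v)^{-1}g_v$ has norm at most $4|g_v|$, (6.4) follows.

*Step 2: sampling.* Put $\eta=c\,\epsilon\sqrt\lambda\,s_0/\ell$, with $c$ a small constant. For $0<s\le s_0$, let $E_s(x)=E(x)+s^2|z|^2$. By (6.3), $\|b_ex\|^2\le36E_s(x)/s^2$.

Retain each edge independently with probability $p=\min\{1,C\eta^{-2}\log(Nk\ell)\}$, and scale its map by $p^{-1/2}$. Call the resulting operator $\tilde b$, with energy $\tilde E$.

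We use the matrix Bernstein inequality [Tro12] in the following form. If independent centered symmetric $h\times h$ matrices have norms at most $R$ and total variance at most $RI$, then their sum has norm above $a\le1$ with probability at most $2he^{-a^2/3R}$. Apply it in the inner product $E_s$, with $R=36/(ps^2)$ and $a=\eta/4s$, at the $O(\ell)$ values $s=2^{-i}s_0\ge2\eta$. Halving $s$ changes $E_s$ by a factor of at most four. Together with Markov's inequality, this gives an outcome with at most $3pm$ edges in which

$$|\tilde E(x)-E(x)|\le\frac\eta s\,E_s(x)\qquad\text{for all }x\text{ and all }s\in[2\eta,s_0].\tag{6.5}$$

*Step 3: repair.* Let $\Pi$ be the orthogonal projection onto $\tilde b(K^\perp)$, and let $W=(I-\Pi)\tilde b|_K$. Polarizing (6.5) at $s=s_0$ gives $|\langle\tilde bz,\tilde by\rangle|\le2\eta|z|\,\|\tilde by\|$. Thus $\|\Pi\tilde b|_K\|\le2\eta$.

Since $\|Wz\|^2=\min_y\tilde E(z+y)$, minimizing over $y$ in (6.5) gives

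$$(1-\eta/s)(S+s^2I)\preceq W^*W+s^2I\preceq(1+\eta/s)(S+s^2I).$$

In particular $\|W^*W-S\|\le2\eta s_0$. Now

$$(W^*W)^{1/2}-S^{1/2}=\frac2\pi\int_0^\infty s^2\big[(S+s^2I)^{-1}-(W^*W+s^2I)^{-1}\big]\,ds .$$

The integrand has norm at most $1$ on $[0,2\eta]$, at most $2\eta/s$ on $[2\eta,s_0]$, and at most $2\eta s_0/s^2$ beyond $s_0$. The integral therefore has norm $O(\eta\log(s_0/\eta))$.

Enlarge the stalk of one retained edge by $\dim K$ coordinates, on which $\tilde b$ is zero. There is then room to write $W=O(W^*W)^{1/2}$ with $O:K\to\ker\Pi$ an isometry. The operator

$$Z=OS^{1/2}-\tilde b|_K=O\big(S^{1/2}-(W^*W)^{1/2}\big)-\Pi\tilde b|_K$$

has norm $O(\eta\log(s_0/\eta))$. For each retained edge $e$, let $Z_e$ be the corresponding component of $Z$ and choose an endpoint $u(e)$. Define

$$b'_ex=\tilde b_ex+Z_e\Psi_{u(e)}^\dagger x_{u(e)} .$$

This depends only on the endpoints of $e$, so it defines a cosheaf. Moreover

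$$b'x=\tilde by+OS^{1/2}z+(Z_e\zeta_{u(e)})_e .$$

The first two terms are orthogonal. Their squared norms sum to $\tilde E(y)+\langle z,Sz\rangle$, which is within a factor $1\pm\eta/s_0$ of $E(x)$. By (6.4), the third term has norm at most $12\|Z\|\sqrt{E(x)}/(\lambda\sqrt\Delta)$. This is at most $\epsilon\sqrt{E(x)}/10$ when $c$ is small. So $b'$ is an $\epsilon$-sparsifier, and $3pm$ has the stated order. ∎

The passage to general graphs is by expander decomposition and contraction, as in Spielman and Teng [ST11]. We extract the expanders by a density argument in the style of [ShS15].

**Lemma 6.3.** *Let $N\ge3$. Consider a loopless multigraph with $a\le N$ vertices, at most $N^2$ edges and weights in $[1,2]$. Its edges can be divided into subgraphs of gap $\Omega(\log^{-2}N)$, with $m_i$ edges and weighted degrees at least $\Delta_i$, such that $\sum_im_i/\Delta_i=O(a\log N)$.*

*Proof.* Let $\gamma=1/\ln N$. Write $w(A)$ for the weight of the edges inside a vertex set $A$, and $W$ for the total weight. Choose $A$ maximizing $w(A)/|A|^{1+\gamma}$. Then $\Delta=w(A)/|A|$ is at least $W/(ea)$.

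By maximality, $w(B)\le\Delta|B|\,(|B|/|A|)^\gamma$ for all $B\subseteq A$. Deleting one vertex shows that all degrees inside $A$ are at least $\Delta$. If $|B|\le|A|/2$, the edges between $B$ and $A\setminus B$ have weight

$$w(A)-w(B)-w(A\setminus B)\ge(1-2^{-\gamma})\Delta|B|\ge\gamma\Delta|B|/2 .$$

Since $w(B)\le\Delta|B|$, the subgraph on $A$ has conductance at least $\gamma/5$. Its gap is at least $\gamma^2/50$ by Cheeger's inequality.

Remove its edges and repeat. If $W_i$ is the weight remaining at stage $i$, then

$$\sum_i\frac{m_i}{\Delta_i}\le ea\sum_i\frac{W_i-W_{i+1}}{W_i}=O(a\log N).\qquad∎$$

**Theorem 6.4.** *For $0<\epsilon<1$, every $O(k)$-bundle on a simple graph with $N\ge3$ vertices has an $\epsilon$-sparsifier with $O(\epsilon^{-2}N\log^8N\log(Nk))$ edges.*

*Proof.* We may assume $\epsilon\ge1/N$, since otherwise all edges can be kept. Let $\beta=\lceil C\log N\rceil$ with $C$ a large constant. Divide the edges into classes according to $2^j\le w_e<2^{j+1}$.

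Fix a class $j$. In each component of the subgraph of edges with weight at least $2^{j+\beta}$, choose a root and a spanning tree. Let $\bar v$ be the root of $v$, and let $T_v$ be the transport from $\bar v$ to $v$ along the tree. The Cauchy–Schwarz inequality gives

$$\|x_v-T_vx_{\bar v}\|^2\le N2^{-j-\beta}E(x).\tag{6.6}$$

Substitute $T_vx_{\bar v}$ for $x_v$ in the terms of class $j$. Some terms now involve a single root, and we keep these. The others form a bundle on a loopless multigraph of roots, with $a_j$ non-isolated vertices. Sparsify it to accuracy $\epsilon/4$ using Lemmas 6.2 and 6.3. This leaves $O(\epsilon^{-2}a_j\log^7N\log(Nk))$ edges.

Each new term is bounded by twice the energy of the contracted class, so its edge map has norm $O(N2^{j/2})$. In the term of a retained edge $uv$, substitute $T_u^{-1}x_u$ for $x_{\bar u}$ and $T_v^{-1}x_v$ for $x_{\bar v}$. The term then depends only on the original endpoints.

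By (6.6), each of the two substitutions changes the vector on any edge by $O(N^{3/2}2^{-\beta/2})\sqrt{E(x)}$. There are at most $N^2$ edges over all classes. The square root of the total energy thus changes by $O(N^{5/2}2^{-\beta/2})\sqrt{E(x)}$, which is at most $\epsilon\sqrt{E(x)}/10$ for large $C$. The terms involving a single root can be attached to one edge at that root, adding at most $N$ edges in all.

It remains to bound $\sum_ja_j$. Let $\kappa_j$ be the number of components of the spanning subgraph of edges with weight at least $2^j$. The edges of class $j$ merge $a_j$ components into at most $a_j/2$, so $a_j\le2(\kappa_{j+\beta}-\kappa_j)$. Summing over $j$ gives $\sum_ja_j\le2\beta N=O(N\log N)$. ∎

## 7 Closing Questions

### 7.1 A Common Bound for Graphs

Does every $O(k)$-bundle on a graph have an $\epsilon$-sparsifier with $O(N/\epsilon^2)$ edges? The constant example shows that this would be optimal. It holds for fixed $\epsilon$ by Theorem 6.1, and on simple graphs for $k\le\epsilon^{-2}$ by Corollary 4.4. Theorem 6.4 gives it on simple graphs up to logarithms. We do not know the answer in general.

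### 7.2 Flatness

The cosheaves of Theorem 5.2 vanish below degree $d-1$. A locally constant cosheaf in dimension $d\ge2$ must satisfy additional relations around cells of codimension two. Can these be used to improve the term $N\sqrt k/\epsilon$?

### 7.3 Algorithms

We have proved existence only. It would be useful to construct any of these sparsifiers in time nearly linear in the size of the cosheaf.
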